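\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Sq}{\mathcal S_q}
\newcommand{\SY}{\mathcal S_q^Y}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title{Skein dimensions of hyperbolic 3-manifolds are \#P-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that computing the dimension of the generic $\mathrm{PGL}_2$ or Kauffman bracket skein module of a closed 3-manifold is \#P-hard. This remains true for hyperbolic $\Z/2$-homology spheres given by triangulations of bounded treewidth. We describe how localized skein modules behave under gluing along pairs of pants, and we deduce a dimension formula for a family of hyperbolic Dehn fillings. We then use the formula to count perfect matchings.
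\end{abstract}

\maketitle

\section{Introduction}

The Kauffman bracket skein module of a closed oriented 3-manifold is finite dimensional for generic $q$ \cite{GJS23,BD25,JR25}, and determining its dimension is a central problem of skein theory. The Langlands duality conjecture \cite{Jor23} predicts that the $\mathrm{PGL}_2$ skein module has the same dimension. Ellison, Higgins, Sandey and Sylvester \cite{EHSS26} presented the $\mathrm{PGL}_2$ skein algebras of the torus and the once-punctured torus with such computations in view, following the use of small surfaces in \cite{DKS24}.

In this paper we ask whether an efficient general method can exist. We show that, unless $\mathrm{FP}=\#\mathrm P$, it cannot, even for manifolds assembled in a simple pattern along tori and pairs of pants.

\subsection{Main results}

Write $\Sq(M)$ and $\SY(M)$ for the Kauffman bracket and $\mathrm{PGL}_2$ skein modules over $\mathbb C(q^{1/2})$. The treewidth of a triangulation is the treewidth of its dual graph.

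\begin{theorem}\label{main}
There is a constant $t_0$ with the following property. Each of the functions $\dim\Sq(M)$ and $\dim\SY(M)$ is \#P-hard under polynomial-time Turing reductions, even when $M$ is promised to be a closed hyperbolic $\Z/2$-homology sphere given by a triangulation of treewidth at most $t_0$.
\end{theorem}

This is in contrast with the Turaev--Viro invariants. Some of those are \#P-hard, but each can be computed in polynomial time when the treewidth is bounded \cite{BMS15}.

In Section \ref{block} we construct manifolds $X(\tau_1,\dots,\tau_m)$ with torus boundary, depending on rational parameters $\tau_i$. Theorem \ref{main} rests on the following formula for their Dehn fillings.

\begin{theorem}[Theorem \ref{formula}]
There is a finite set $\A\subset\Q$ such that every large $\tau\in\Q$ determines a function $\mu_\tau:\Q\to\Z_{\ge0}$, supported on $\A\cup(4\tau+\A)$ and nonzero on both parts, with the following property. Let $X=X(\tau_1,\dots,\tau_m)$ and let $\mu$ be the convolution $\mu_{\tau_1}*\dots*\mu_{\tau_m}$. If $a/b$ is a reduced fraction with $b>0$ and $\mu(a/b)=0$, then
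\[\dim\Sq(X(a/b))=\sum_r\mu(r)\,|a-rb|+\kappa b+c,\]
where $\kappa$ depends only on $X$, and $c$ depends only on $X$ and the parities of $a$ and $b$.
\end{theorem}

Thus each block chooses whether to contribute $4\tau_i$ to a sum, and the dimension records a weighted count of the solutions of a subset-sum problem. Section \ref{prelim} collects background, Sections \ref{torus} and \ref{pants} treat gluing along tori and pairs of pants, and Section \ref{hardness} contains the reduction.

We do not treat approximate computation or integral homology spheres. The two skein modules agree on $\Z/2$-homology spheres (Proposition \ref{JW}), so our examples do not test Langlands duality.

\subsection{Earlier work}

Hardness is known for quantum invariants at roots of unity and for counts of homomorphisms to finite groups; see \cite{BMS15,KS18,EM25}. For skein modules, Belletti and Detcherry \cite{BD25} give an algorithm producing a spanning set, and Belletti \cite{Bel26} bounds the dimension from above. We know of no published hardness result for the dimension. Dimensions of Dehn fillings have been studied by comparison with character varieties, for instance by Kitaeff \cite{Kit25}. The sum in our formula is an analogue of the Culler--Shalen seminorm.

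Several tools are borrowed. The treatment of skein modules as $q$-difference modules follows \cite{FG00,Sab93,JR25}. The gluing is a version of Adams's belted sum \cite{Ada85}, and the block is that of Costantino and Thurston \cite{CT08}. The addition of slopes parallels the work of Hatcher and Oertel on Montesinos knots. The link between slopes and degree growth is due to Garoufalidis \cite{Gar11}.

\section{Preliminaries}\label{prelim}

Let $K=\mathbb C(A)$, $q=A^2$ and $[n]=(q^n-q^{-n})/(q-q^{-1})$. All 3-manifolds are compact and oriented.

\subsection{Skein modules}

The module $\Sq(M)$ is spanned over $K$ by framed links modulo the Kauffman bracket relations. The module $\SY(M)$ is spanned by trivalent ribbon graphs (webs) modulo the relations of \cite[\S2.2]{EHSS26}. Let $\T$ be the quantum torus with basis $e_u$, $u\in\Z^2=H_1(T^2)$, and product $e_ue_v=A^{u\cdot v}e_{u+v}$, where $u\cdot v$ is the intersection number. Let $w$ be the involution $e_u\mapsto e_{-u}$. We use the following known facts.

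\begin{proposition}\label{known}\leavevmode
\begin{enumerate}[(i)]
\item \cite{FG00} The skein algebra of $T^2$ is $\T^w$, the simple curve $u$ corresponding to $e_u+e_{-u}$.
\item (Walker; \cite{GJS23}) If $M$ is cut along a surface $\Sigma$, then $\Sq(M)$ is the coend, over the skein category of $\Sigma$, of the relative skein modules of the cut manifold.
\item \cite[Theorem 6.1]{GJV24} In the skein category of $T^2$, the identity of an even number of points is a sum of morphisms factoring through the empty object.
\item \cite[Theorem 1.1]{JR25} $\Sq(X)$ is finitely generated over the skein algebra of $\partial X$.
\item \cite{BD25} If $\partial X$ consists of tori and one essential curve is chosen on each, then $\Sq(X)$ has finite rank over the polynomial ring in these curves.
\end{enumerate}
\end{proposition}

The ring $\T\rtimes\langle w\rangle$ is simple, hence Morita equivalent to $\T^w$. For $X$ with torus boundary we put $N(X)=\T\otimes_{\T^w}\Sq(X)$. This is a $\T$-module with a compatible action of $w$, and its invariants are $\Sq(X)$. If $\partial X$ has two tori, we do this for each of them.

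\subsection{Comparison of the two skein modules}

Replacing each edge of a web by two strands carrying the Jones--Wenzl projector defines a map $JW:\SY(M)\to\Sq(M)$.

\begin{proposition}\label{JW}
If $M$ is closed and $H_1(M;\Z/2)=0$, then $JW$ is an isomorphism.
\end{proposition}

\begin{proof}
Build $M$ from a handlebody $H$, some 2-handles and a ball. The attaching curves form a basis of $H_1(H;\Z/2)$. Call a skein in $H$ even if its class in this group is zero. In a ball, $JW$ identifies webs with the even part of the Temperley--Lieb category \cite{FK10}. Hence $JW$ identifies $\SY(H)$ with the even part of $\Sq(H)$, since both have a basis of evenly colored spines. The same holds when boundary points of color $2$ are allowed.

Any link in $M$ can be isotoped to an even link in $H$ by handle slides. We send it to the image in $\SY(M)$ of its preimage under $JW$.

To see that this is well defined, take two even links that are isotopic in $M$. They differ by simultaneous slides of disjoint arcs. By the basis property, an even number of these slides pass over each handle, so we may perform them two at a time, with the two strands side by side. Write the two parallel strands as the projector plus a multiple of a turnback. The turnback term is unchanged by the slide. In the projector term, the rest of the link is the image of a combination of webs with two endpoints, and the slide is an isotopy of webs in $M$.

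The slides can be made away from any given ball, so our map respects the skein relations. It is inverse to $JW$ by construction.
\end{proof}

\subsection{Modules over quantum tori}

Let $k\supset K$ be a field. We call a module \emph{holonomic over $k$} if it is a finitely generated torsion $\T\otimes k$-module with a compatible action of $w$. By Proposition \ref{known}, $N(X)$ is holonomic when $\partial X$ is a torus.

A \emph{slope} is a primitive vector up to sign. Given a basis $(h,\lambda)$ of $\Z^2$, put $x=-e_h$ and $L=e_\lambda$, with orientations chosen so that $Lx=qxL$. We identify the fraction $a/b$, $b>0$, with the slope $b\lambda-ah$.

A finite-dimensional $k((x))$-space with a bijective semilinear operator $L$ is a direct sum of pure parts, where $x^{-a}L^b$ preserves a lattice in the part of slope $a/b$ \cite{Pra83}. The \emph{multiplicity} of a slope is the dimension of its part. Slopes add under tensor product. The next lemma is essentially contained in \cite{Sab93}.

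\begin{lemma}\label{polygon}
Let $N$ be holonomic over $k$. There are integers $\nu_r\ge0$, indexed by slopes and almost all zero, such that:
\begin{enumerate}[(a)]
\item for every slope $s$, the rank of $N$ over $k[e_s^{\pm1}]$ is $\sum_r\nu_r|r\cdot s|$;
\item $\nu_s=0$ if and only if $N$ is finitely generated over $k[e_s^{\pm1}]$, and then $N$ is free over this ring;
\item for every basis $(h,\lambda)$, the slope $r$ has multiplicity $\nu_r|r\cdot h|$ in $k((x))\otimes N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first ignore $w$. For a primitive covector $\xi$, let $F^jN$ be spanned by the elements $e_un$, where $\xi(u)\ge j$ and $n$ runs through a finite generating set. Put $\nu_\xi=\dim_kF^0N/F^1N$. This is the graded length of $\operatorname{gr}N$, so it is independent of the generators and additive in exact sequences.

For $N=\T/\T f$, the number $\nu_\xi$ is the lattice length of the face of the Newton polygon of $f$ on which $\xi$ is least. The polygon shows that the rank over $k[e_s^{\pm1}]$ is $\frac12\sum_\xi\nu_\xi|\xi(s)|$, and that $\ker\xi$ has multiplicity $\nu_\xi\,\xi(h)$ when $\xi(h)>0$. Finitely generated projective $\T$-modules are stably free. By the localization sequence in $K$-theory, the modules $\T/\T f$ therefore generate the Grothendieck group of torsion modules, and these formulas hold for all $N$. The involution gives $\nu_\xi=\nu_{-\xi}$, which proves (a) and (c).

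If $\ker\xi=s$, then $\nu_\xi=\nu_{-\xi}=0$ says that both filtrations are constant. This is equivalent to finite generation over $k[e_s^{\pm1}]$. In that case the $k[e_s^{\pm1}]$-torsion is a finite-dimensional $\T$-module. It vanishes, as one sees by taking determinants in $Lx=qxL$.
\end{proof}

Now let $N$ be a finitely generated module over $\T\otimes\T$, the quantum torus of $\Z^4$. Say that a linear form $v$ on $\Z^4$ \emph{dominates} an element $f$ if $v$ attains its minimum on the support of $f$ exactly once. The Brookes--Groves invariant $\Delta(N)$ is the complement of the set of $v$ such that each element of $N$ is killed by some $f$ dominated by $v$. It suffices to test generators, and $\Delta(N)=\Delta(N')\cup\Delta(N/N')$ for every submodule $N'$.

\begin{proposition}[\cite{BG00,Wad05,BG07}]\label{BG}\leavevmode
\begin{enumerate}[(i)]
\item The Gelfand--Kirillov dimension of $N$ is the largest rank of a sublattice over whose algebra $N$ is not torsion.
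\item $N$ is finitely generated over the algebra of a sublattice if and only if no nonzero $v\in\Delta(N)$ vanishes on that sublattice.
\item If $N$ has Gelfand--Kirillov dimension at most $2$, then $\Delta(N)$ lies in a finite union of isotropic subspaces.
\end{enumerate}
\end{proposition}

For (iii), $\Delta(N)$ is a polyhedral cone \cite{Wad05} of dimension at most $2$ \cite[Theorem 4.4]{BG00}. The annihilator of a two-dimensional cell is commutative, by \cite[Proposition 4.1]{BG07} applied to the critical factors of $N$.

\section{The torus}\label{torus}

\begin{theorem}\label{filling}
Let $\partial X$ be a torus, and let $\nu_r$ be the integers attached to $N(X)$. If $\nu_s=0$, then the Dehn filling $X(s)$ satisfies
\[\dim\Sq(X(s))=\tfrac12\sum_r\nu_r|r\cdot s|+c(s),\]
where $c(s)$ depends only on $s$ modulo $2$.
\end{theorem}

\begin{proof}
Combine Lemma \ref{polygon}(a),(b) with the following Lemmas \ref{eigen} and \ref{trace}.
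\end{proof}

\begin{lemma}\label{eigen}
$\Sq(X(s))$ is the $(-1)$-eigenspace of $w$ on $N(X)/(e_s+1)N(X)$. If $X$ has a second boundary torus, the same formula gives $N(X(s))$.
\end{lemma}

\begin{proof}
A link meets the separating torus an even number of times. By Proposition \ref{known}(ii),(iii), $\Sq(X(s))$ is the tensor product over $\T^w$ of $\Sq(X)$ and the skein module of a solid torus. The latter corresponds to $\T/(e_s+1)\T$, with $w$ acting by $-1$ on the generator. Here the core colored $n$ corresponds to $z^{n+1}-z^{-n-1}$, where $z$ is the longitude monomial. Now apply the Morita equivalence.
\end{proof}

\begin{lemma}\label{trace}
Let $N$ be holonomic over $k$. For slopes with $\nu_s=0$, the trace of $w$ on $N/(e_s+1)N$ depends only on $s$ modulo $2$.
\end{lemma}

\begin{proof}
Fix a slope $s_0$ with $\nu_{s_0}=0$, and put $z=e_{s_0}$. Then $N$ is finite and free over $k[z^{\pm1}]$. Let $\widehat N=k((z))\otimes N$. Call a $k$-subspace $U\subset\widehat N$ \emph{open} if it lies between two $k[[z]]$-lattices. For an involution $\iota=e_uw$, consider the map
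\[N\longrightarrow\widehat N/U\oplus\widehat N/U,\qquad n\longmapsto(n,\iota n).\]
Since $\iota$ exchanges $z=0$ and $z=\infty$, this map has finite-dimensional kernel and is onto for large $U$. Enlarging $U$ further adds to the kernel two copies of one space, exchanged by $\iota$. So the trace $\chi(\iota)$ of $\iota$ on the kernel is independent of the large open subspace $U$. Monomials preserve openness, so $\chi$ is invariant under conjugation by monomials.

If $\nu_s=0$, then $e_s+1$ is a homeomorphism of $\widehat N$. This is clear for $s=s_0$. Otherwise Lemma \ref{polygon}(c) shows that $e_s$ or $e_s^{-1}$ is topologically nilpotent on each pure part.

We have $w(e_s+1)=(e_s+1)e_{-s}w$. Thus $e_s+1$ carries the surjection for $(e_{-s}w,U)$ to the surjection for $(w,(e_s+1)U)$. It is injective on $N$ and bijective on the targets. By the snake lemma, the trace of $w$ on $N/(e_s+1)N$ is $\chi(w)-\chi(e_{-s}w)$. Finally, $e_u(e_{-s}w)e_u^{-1}=e_{2u-s}w$.
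\end{proof}

\section{The pair of pants}\label{pants}

Fix a pair of pants $P$ with a marked point on each boundary circle. A \emph{segment} is a 3-manifold whose boundary consists of two copies of $P$ and three annuli, with an arc across each annulus joining marked points.

Let $X$ be obtained by gluing segments $B_1,\dots,B_m$ in a cycle, and let $X_i$ be obtained by gluing the two ends of $B_i$ to each other. Assume that $\partial X$ and each $\partial X_i$ is a single torus. On each of these tori, let $h$ be the core of the annuli and let $\lambda$ be the union of the arcs.

The space $K(x)\otimes N(X)=K(x)\otimes_{K[h]}\Sq(X)$ is graded by the parity of the intersection with $P$. Let $V(X)$ be its even part. Since $\lambda$ meets $P$ three times, the odd part is $LV(X)$. Let $\mu_X(r)$ be half the multiplicity of the slope $r$ in $K((x))\otimes N(X)$. Equivalently, it is the multiplicity of the slope $2r$ for $L^2$ on $V(X)$.

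\begin{theorem}\label{belted}
There is an isomorphism $V(X)\cong\bigotimes_iV(X_i)$ over $K(x)$ under which $L^2$ acts diagonally. Hence $\mu_X=\mu_{X_1}*\dots*\mu_{X_m}$.
\end{theorem}

The skein category $\mathcal C$ of $P$ is linear over $K[h_1,h_2,h_3]$, where the $h_i$ are the boundary curves. Adjoin units $x_i$ with $h_i=-x_i-x_i^{-1}$. Let $Z_i$ be the framed braid in which one strand goes once around the $i$th boundary circle. Resolving a crossing shows that, after rescaling by a signed power of $A$,
\begin{equation}\label{quad}
(Z_i-x_i)(Z_i-x_i^{-1})=0.
\end{equation}

\begin{lemma}\label{generated}
Extend scalars to a ring in which all the elements $x_1^{\pm1}x_2^{\pm1}x_3^{\pm1}\pm A^j$, $j\in\Z$, are invertible. Then the identity of an even number of points in $\mathcal C$ is a sum of morphisms factoring through the empty object.
\end{lemma}

\begin{proof}
Let $n\ge2$, and divide the endomorphism algebra of $n$ points by the morphisms that factor through fewer points. By induction it suffices to show that the quotient is zero.

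In the quotient, crossings and framing twists are signed powers of $A$. Let $Z_1,Z_2,Z_3$ move the first strand. Up to crossings, $Z_j$ agrees with a braid that moves the second strand along a path disjoint from that of $Z_i$. So the $Z_i$ commute. A loop around all three boundary circles is also a loop around the other strands, so $Z_1Z_2Z_3=\pm A^j$ for some $j$. By \eqref{quad}, this product is a root of the polynomial whose eight roots are $x_1^{\pm1}x_2^{\pm1}x_3^{\pm1}$. Thus a unit vanishes in the quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{belted}]
All annulus cores are isotopic in $\partial X$. So we may compute the coend of Proposition \ref{known}(ii) over $K(x)$, with $x_1=x_2=x_3=x$. By Lemma \ref{generated}, the even part of $\mathcal C$ is then generated by the empty object $\varnothing$, whose endomorphism ring is $K(x)$. Hence $V(X)=\bigotimes_iV_i$, where $V_i$ is $\Sq(B_i)$ with its three cores specialized to $-x-x^{-1}$. The same argument gives $V(X_i)=V_i$.

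By Proposition \ref{known}(i), the curve $\lambda$ acts as $L+L^{-1}$, and the curve $\lambda+h$ acts as a constant multiple of $xL+x^{-1}L^{-1}$. Therefore $L$ acts by pushing in a copy of $\lambda$ that carries one of the two spectral projectors of \eqref{quad}. The projector slides along $\lambda$, so we may place a copy of it at every point where $\lambda$ meets a pair of pants.

Let $T_i$ be the functor on idempotent completions that adds a strand carrying this projector next to the $i$th boundary circle. It relates the categories with parameters $qx_i$ and $x_i$. It is an equivalence, whose inverse is given by the other projector. Indeed, two strands next to a boundary circle generate the generic blob algebra $K(x)\times M_2(K(x))\times K(x)$ \cite{MS94}. The two mixed products of projectors and the normalized turnback are rank-one idempotents of the matrix factor, so they are equivalent. The image of the turnback is the identity functor.

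It follows that $(T_1T_2T_3)^2\varnothing$ is a simple even object. Fix an isomorphism $u$ from it to $\varnothing$, and insert $u^{-1}u$ at each pair of pants. This writes $L^2$ as a tensor product of semilinear operators on the $V_i$. The $i$th factor depends only on $B_i$ and $u$. By the case $m=1$, it is $L^2$ on $V(X_i)$.
\end{proof}

\section{The tetrahedral block}\label{block}

Let $\Theta\subset S^2\subset S^3$ be the tetrahedral graph, with vertices $v_1,\dots,v_4$. Removing balls around the vertices and thinner tubes around the edges leaves a handlebody $H$. Its boundary consists of four pairs of pants $P_1,\dots,P_4$ and six annuli. On each annulus, mark the arc that runs along the upper side of $S^2$.

Glue $P_3$ to $P_4$ by the reflection that exchanges $v_3$ and $v_4$, fixes $v_1$ and $v_2$, and preserves each side of $S^2$. Call the result $B$. The annulus of the edge $v_3v_4$ closes up to a torus, with core $h'$ and marked curve $\lambda'$. Of the three remaining annuli, one joins $P_1$ to $P_2$, one joins $P_1$ to itself, and one joins $P_2$ to itself.

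Let $E_m$ be a cycle of $m$ copies of $B$. We glue each $P_2$ to the next $P_1$ by a fixed map that respects the two sides of $S^2$ and does not match the two annuli of the edges $v_1v_2$. The annuli then zigzag into a single torus, with basis $(h,\lambda)$. We write $x,L$ for its monomials, and $y=-e_{h'}$, $Y=e_{\lambda'}$ for those of a small torus, so that $Yy=qyY$.

For a reduced fraction $\tau=p/d>0$, put $s=ph'+d\lambda'$. Filling the small torus of $B$ along $s$ gives a segment. Let $X(\tau_1,\dots,\tau_m)$ be the cycle of the segments with parameters $\tau_i$, and put $\mu_\tau=\mu_{X(\tau)}$. In this section $C$ denotes constants independent of $\tau$.

\begin{theorem}\label{formula}
There are a finite set $\A\subset\Q$ and a constant $\tau_0$ such that the following hold.
\begin{enumerate}[(a)]
\item For $\tau=p/d\ge\tau_0$, the sets $\A$ and $4\tau+\A$ are disjoint. The function $\mu_\tau$ is supported on their union, is nonzero on each of them, and has total mass at most $Cp$.
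\item Let $X=X(\tau_1,\dots,\tau_m)$ and $\mu=\mu_{\tau_1}*\dots*\mu_{\tau_m}$. If $\mu(a/b)=0$, then
\[\dim\Sq(X(a/b))=\sum_r\mu(r)\,|a-rb|+\kappa b+c,\]
where $\kappa$ depends only on $X$, and $c$ depends only on $X$ and $(a,b)$ modulo $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) follows from Theorems \ref{filling} and \ref{belted} and Lemma \ref{polygon}(c), with $\kappa=\nu_h/2$. Part (a) follows from Lemmas \ref{support} and \ref{both} below.
\end{proof}

\subsection{The module of one block}

Put $N=N(E_1)$, with involutions $w$ and $w'$ for the two tori. It is finitely generated. A sublattice of rank three meets the lattice of each torus, so Propositions \ref{known}(v) and \ref{BG}(i) show that $N$ has Gelfand--Kirillov dimension at most $2$.

The module $N$ is graded by the parities of intersection with $P_1$ and $P_3$. Its four sectors are permuted transitively by $L$ and $Y$. Let $\Pi$ be the multiplicative set generated by the nonzero polynomials in $x$ and the elements $y\pm A^jx^l$, where $j\in\Z$ and $l\in\{0,\pm2\}$. Let $R=\Pi^{-1}K[x^{\pm1},y^{\pm1}]$.

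\begin{lemma}\label{walls}
Each sector of $\Pi^{-1}N$ is generated over $R$ by two elements. If a subquotient of $N$ is $K[x,y]$-torsion, then each of its elements is killed by an element of $\Pi$.
\end{lemma}

\begin{proof}
The two pairs of pants have parameters $(x,x,x)$ and $(x,x,y)$. By Lemma \ref{generated}, the even sector of $\Pi^{-1}N$ is spanned over $R$ by the image of $\Sq(H)$. So it suffices to show that $\Sq(H)$ is generated by two elements over the six annulus cores.

We use a filtration argument as in \cite{Le06}. Three faces of $\Theta$ cut $H$ into a ball. Filter the skein module over $\mathbb C[A^{\pm1}]$ by the number of intersections with these faces. Each filtered piece is free of finite rank. At $A=-1$ it becomes the corresponding filtered piece of the $\mathrm{SL}_2$ character ring of a free group on $g_1,g_2,g_3$, and the six cores become $\operatorname{tr}g_i$ and $\operatorname{tr}g_ig_j^{-1}$, up to sign. By the classical invariant theory of three $2\times2$ matrices, this piece is spanned by those monomials in the six traces, times $1$ or $\operatorname{tr}g_1g_2g_3$, whose degree it admits. A set that spans at $A=-1$ also spans over $K$.

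A torsion subquotient of $\Pi^{-1}N$ is finitely generated over $R$, hence finite dimensional over $K(x)$. It carries invertible operators with $Yy=qyY$, so it is zero.
\end{proof}

Filling $E_1$ along $h$ and $h'$ gives $\#^2(S^2\times S^1)$, whose skein module is $K$ \cite{Prz00}. For a skein $z$, let $J_z(n+1,j+1)$ be the value of $z$ together with the two filling cores colored $n$ and $j$. Extend $J_z$ to a function on $\Z^2$ that is odd in each variable.

By the Morita equivalence, $J$ extends to a module map from $N$ to the functions of $(a,b)\in\Z^2$. On these functions $x$ and $y$ multiply by $q^a$ and $q^b$, while $L$ and $Y$ increase $a$ and $b$ by one. For fixed $a$, each $J_z(a,\cdot)$ has finite support, because the colors crossing an essential sphere must fuse to zero.

Fusing along the two spheres writes $J_\varnothing(n+1,j+1)$ as the tetrahedral coefficient with five edges $n$ and one edge $j$, divided by $\theta(n,n,n)\theta(n,n,j)$. It vanishes unless $n$ is even and $j=2l$ with $0\le l\le n$. In that case it is a $q$-Racah polynomial \cite{KR89}:
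\begin{equation}\label{racah}
J_\varnothing(n+1,2l+1)=\frac1{[n+1]}\sum_{i=0}^{\min(l,n/2)}\frac{[-n/2]_i\,[n/2+1]_i\,[-l]_i\,[l+1]_i}{[1]_i^2\,[-n]_i\,[n+2]_i},
\end{equation}
where $[t]_i=[t][t+1]\cdots[t+i-1]$. For $l=n$ the usual formula for the tetrahedral coefficient \cite{KL94} has a single term. Hence
\begin{equation}\label{top}
J_\varnothing(a,2a-1)\ne0\quad\text{and}\quad|\deg_qJ_\varnothing(a,2a-1)|\le Ca^2\qquad(a>0\text{ odd}).
\end{equation}
The $q$-Racah difference equation \cite[\S14.2]{KLS10} says that, away from finitely many lines, $J_\varnothing$ is killed by
\begin{gather*}
\Omega=\beta(y)(Y^2-1)+\beta(y^{-1})(Y^{-2}-1)-(x+x^{-1}-q-q^{-1}),\\
\beta(y)=\frac{(qy-1)(qy+q^{-1}y^{-1}-x^2-x^{-2})}{(qy+1)(y-y^{-1})}.
\end{gather*}

\begin{lemma}\label{cyclic}
The module $K(x,y)\otimes N$ is nonzero and is generated by the empty skein, and $\Omega\varnothing=0$ in it.
\end{lemma}

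\begin{proof}
For fixed $l$ and large even $n$, the terms of \eqref{racah} with $i>0$ have negative degree in $q$, so the sum is nonzero. Thus $J_\varnothing$ survives localization to $K(x,y)$.

Suppose that $Y^2J_\varnothing=fJ_\varnothing$ with $f\in K(x,y)$. Then
\[\beta(y)(f(y)-1)+\beta(y^{-1})(f(q^{-2}y)^{-1}-1)=x+x^{-1}-q-q^{-1}.\]
This forces $f$ to be a unit at $A=1$. Put $\xi=x+x^{-1}$ and $\eta=y+y^{-1}$. At $A=1$ both $\beta(y)$ and $\beta(y^{-1})$ become $\beta_0=(\eta-\xi^2+2)/(\eta+2)$, and $f+f^{-1}-2=(\xi-2)/\beta_0$. Therefore
\[\beta_0^2\,(f-f^{-1})^2=\frac{(\xi-2)\big((\xi+2)\eta+2\xi+4-4\xi^2\big)}{\eta+2}.\]
The right side has simple zeros as a function of $y$, so it is not a square. This is a contradiction.

So $J_\varnothing$ and $Y^2J_\varnothing$ are independent over $K(x,y)$. By Lemma \ref{walls}, $\varnothing$ and $Y^2\varnothing$ form a basis of the localized even sector, and $J$ is injective on that sector. Both claims follow.
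\end{proof}

\subsection{Slopes of a filled block}

Let $N_s=N/(e_s+1)N$. By Lemma \ref{eigen}, $N(X(\tau))$ is the $(-1)$-eigenspace $N_s^-$ of $w'$ on $N_s$.

\begin{lemma}\label{support}
There is a finite set $\A\subset\Q$ with the following property. For large $\tau$ and every slope $r\notin\{h\}\cup\A\cup(4\tau+\A)$, the module $N$ is finitely generated over $K[e_s^{\pm1},e_r^{\pm1}]$. In particular $N_s$ is holonomic, and $\nu_r(N_s)=0$ for these $r$.
\end{lemma}

\begin{proof}
Write linear forms as $v=(v(x),v(L),v(y),v(Y))$. By Proposition \ref{BG}(iii), $\Delta(N)$ lies in finitely many isotropic subspaces. Let $r\ne h$, and suppose that a nonzero $v\in\Delta(N)$ vanishes on $s$ and $r$.

If $v(x)=0$, then $v$ is a multiple of $(0,0,1,-\tau)$. No isotropic subspace contains two such lines, so this cannot happen for large $\tau$. The involutions give $\Delta(N)=-\Delta(N)$, so we may assume that
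\[v=(1,r,t,-\tau t).\]

We claim that $t\in\{0,\pm2\}$. Suppose not. Then $v$ dominates every element of $\Pi$. Both $\beta(y)$ and $\beta(y^{-1})$ have valuation $-g$, where $g=\max(2-|t|,0)$. The coefficient of $Y^0$ in $\Omega$ has valuation at least $-\max(g,1)$. One of the two outer terms has valuation $-g-2\tau|t|$, which is strictly smaller when $\tau\ge1$. Hence $v$ dominates the operator $\Omega'$ obtained from $\Omega$ by clearing denominators.

Let $N'\supset N''$ be the submodules generated by $\varnothing$ and by $\Omega'\varnothing$. Then $v\notin\Delta(N'/N'')$. By Lemma \ref{cyclic}, $N/N'$ and $N''$ are $K[x,y]$-torsion, so by Lemma \ref{walls} their invariants do not contain $v$ either. This contradicts $v\in\Delta(N)$ and proves the claim.

The symplectic pairing of $(1,r,t,-\tau t)$ with $(1,r',t,-\tau't)$ is $(r'-r)-t^2(\tau'-\tau)$. So for each of our isotropic subspaces and each $t\in\{0,\pm2\}$, the number $r-t^2\tau$ takes at most one value. Let $\A$ be the set of these values, and apply Proposition \ref{BG}(ii) and Lemma \ref{polygon}(b).
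\end{proof}

\begin{lemma}\label{both}
For large $\tau$, the function $\mu_\tau$ is nonzero on both $\A$ and $4\tau+\A$, and has total mass at most $Cp$.
\end{lemma}

\begin{proof}
Let $\rho(s,r)$ be the rank of $N$ over $K[e_s^{\pm1},e_r^{\pm1}]$. When $N$ is finitely generated over this ring it is projective, because its Fitting ideals are invariant under rescaling either variable by $q$. So $N_s$ and the generic fiber $\widetilde N_s=K(e_s)\otimes N$ have the same rank over $e_r$ for almost all $r$. By Lemma \ref{polygon}(a), they have the same integers $\nu_r$.

Let $n_0$ and $n_1$ be the total multiplicities of $\A$ and of $4\tau+\A$ in $K((x))\otimes N_s$. Then $n_0+n_1=\rho(s,h)$.

\emph{Step 1: $p/2\le n_0+n_1\le Cp$ and $n_1\le Cd$.} The Hilbert function of $N$ grows at most quadratically. Counting monomials in a free submodule gives $\rho(s,r)\le C\|s\|\,\|r\|$, so $\rho(s,h)\le Cp$. Taking $r$ to be the slope $0$, Lemma \ref{polygon} gives $n_1(4\tau-C)\le Cp$, so $n_1\le Cd$.

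For the lower bound, consider the submodule of $K(x)\otimes N$ generated by $\varnothing$ over $K(x)\langle y^{\pm1},Y^{\pm1}\rangle$. It is holonomic over $K(x)$, and it has positive rank over $y$ by Lemma \ref{cyclic}. So it has $\nu_{r'}>0$ for some fixed slope $r'\ne h'$ of the small torus. Hence $\rho(s,h)\ge|r'\cdot s|\ge p/2$ for large $\tau$.

\emph{Step 2: $n_1>0$.} Write $\zeta$ for $e_s$ regarded as a scalar. Up to a signed power of $A$, we have $e_s=y^pY^d$. So there is a function $\psi$, supported on $1+d\Z$, such that $\sum_b\psi(b)(e_sf)(b)=\zeta\sum_b\psi(b)f(b)$ for all finitely supported $f$. It has the form
\[\psi(b)=\pm\,\zeta^{-(b-1)/d}\,q^{\tau b^2/2+O(b)}.\]
Thus $z\mapsto F_z(a)=\sum_b\psi(b)J_z(a,b)$ is a module map from $\widetilde N_s$ to sequences in $K(\zeta)$.

Distinct values of $b$ carry distinct powers of $\zeta$, so the terms of this sum cannot cancel. For odd $a\equiv1\pmod d$, the term $b=2a-1$ and \eqref{top} give
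\[\deg_qF_\varnothing(a)\ge(2\tau-C)a^2-O(a).\]

Suppose that $n_1=0$. Then all slopes of $\widetilde N_s$ at $x=0$ lie in $\A$. By the involution $w$, the slopes at $x=\infty$ are bounded by a constant $C$ as well. So the minimal operator $\sum_{i\le I}c_i(x)L^i$ of $\varnothing$ satisfies $\deg_xc_i-\deg_xc_I\le C(I-i)$. The resulting recurrence gives $\deg_qF_\varnothing(a)\le Ca^2/2+O(a)$. This is a contradiction for large $\tau$.

\emph{Step 3: passing to $N_s^-$.} Apply Lemma \ref{trace} to the small torus and the module $K(e_r)\otimes N$, over the field $K(e_r)$. For two large parameters with the same $s$ modulo $2$, the difference between the ranks of $N_s^+$ and $N_s^-$ over $e_r$ is the same for almost all $r$. So the finitely supported function $r\mapsto\nu_r(N_s^+)-\nu_r(N_s^-)$ depends only on $s$ modulo $2$.

For large $\tau$ this function vanishes on $4\tau+\A$. Then $N_s^-$ has total multiplicity $n_1/2>0$ on $4\tau+\A$. On $\A$ it has total multiplicity at least $(p/2-Cd-C)/2$, which is positive for large $\tau$.
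\end{proof}

\section{Counting perfect matchings}\label{hardness}

The \emph{depth} of a fraction is the sum of the absolute values of its partial quotients. Let $D$ be a common denominator for $\A$. The numbers $D$, $\tau_0$ and $C$ are absolute constants, so the reduction may use them.

\subsection{The manifolds}

\begin{lemma}\label{geometry}
After enlarging $\tau_0$, the following holds. Suppose that the $\tau_i\ge\tau_0$ have odd denominators and that $b\ge\tau_0$ is odd. Then $M=X(\tau_1,\dots,\tau_m)(a/b)$ is a hyperbolic $\Z/2$-homology sphere. A triangulation of $M$ of bounded treewidth can be built in time polynomial in $m$ and the depths of the $\tau_i$ and of $a/b$.
\end{lemma}

\begin{proof}
The block $H$ is the double of a regular ideal octahedron along four alternate faces. So $E_m$ is hyperbolic, with disjoint cusp neighborhoods in which each annulus consists of two squares of a fixed size \cite{CT08}. For large $\tau_0$, all the filling slopes have length greater than $6$. Hence $M$ is hyperbolic, by the 6-theorem \cite{Ago00,Lac00} and geometrization.

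The pairs of pants give the relations $3h=0$ and $h'+2h=0$ modulo $2$. By Mayer--Vietoris, $\lambda$ and the $m$ curves $\lambda'$ form a basis of $H_1(E_m;\Z/2)$. Fillings with odd denominators kill this basis.

Fix a triangulation of $B$ that is compatible with the gluing and has two triangles on the small torus. The large torus of $E_m$ is $h\times\lambda$, with $\lambda$ divided into $3m$ edges. Attach to it the product of $h$ with an annulus triangulated as a fan, whose other boundary circle is a single edge. Triangulate each product of $h$ with a triangle using boundedly many tetrahedra.

The curve $\lambda$ crosses the three annuli of each block within boundedly many consecutive steps. So the dual graph consists of bounded pieces arranged in a cycle, each joined only to pieces a bounded distance away. It therefore has bounded treewidth. Finally, fill each torus with a layered solid torus \cite{JR06}. Its dual graph is a path with doubled edges, of length at most the depth of the slope plus a constant.
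\end{proof}

\subsection{Reading off a multiplicity}

Suppose that we have an oracle for $\dim\Sq(M)$ on the manifolds of Lemma \ref{geometry}. Let $X$ and $\mu$ be as in Theorem \ref{formula}, with the $\tau_i$ as in that lemma. A \emph{Farey interval} is an interval whose endpoints form a basis of $\Z^2$.

\begin{lemma}\label{window}
Suppose that $t$ is the only possible point of the support of $\mu$ in $(t-\delta,t+\delta)$. Given a Farey interval inside each of $(t-\delta,t)$ and $(t,t+\delta)$, we can compute $\mu(t)$ with four oracle calls. The slopes used have depth exceeding that of the endpoints by at most a constant.
\end{lemma}

\begin{proof}
After boundedly many subdivisions, each interval has endpoints $\sigma,\sigma'$, viewed as vectors $(a,b)$, with $\sigma\equiv(0,1)\pmod2$ and with the denominator of $\sigma$ at least $\tau_0$. On slopes of this parity in the window, Theorem \ref{formula} gives
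\[\dim\Sq(X(a/b))=\mu(t)\,|a-tb|+\ell(a,b)\]
for a single affine function $\ell$. The vectors $\sigma$, $\sigma+2\sigma'$ and $3\sigma+2\sigma'$ from the right interval are primitive and affinely independent. They determine the affine function $\mu(t)(a-tb)+\ell(a,b)$. At the vector $\sigma$ from the left interval, the dimension exceeds this function by $2\mu(t)(tb-a)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{JW}, it suffices to treat $\Sq$. We reduce from counting the perfect matchings of a bipartite graph, which is \#P-complete \cite{Val79}. Let $G$ be such a graph, with $n$ vertices, and assume that $n$ is large.

\emph{Parameters.} Choose distinct primes $p_1,\dots,p_n$ between $n^8$ and $2n^8$, and let $Q$ be their product. Let $\varphi$ be the golden ratio. Each $p_i$ divides at most one of $n+1$ consecutive integers, so we can find $u$ prime to $Q$ with $|u-\varphi Q|\le n+1$. Write
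\[u/Q\equiv4\sum_ic_i/p_i\pmod1,\qquad0<c_i<p_i.\]
For each edge $e=\{i,j\}$, put $\tau_e=\lceil\tau_0\rceil+c_i/p_i+c_j/p_j$. Its denominator $p_ip_j$ is odd, and its numerator is polynomial in $n$.

\emph{Weights.} Let $\omega_e^0$ and $\omega_e^1$ be the masses of $\mu_{\tau_e}$ on $\A$ and on $4\tau_e+\A$. By Theorem \ref{formula}(a), they are positive integers at most $n^{17}$. The support of $\mu_{\tau_e}$ is bounded and lies in $\frac1{Dp_ip_j}\Z$. Around each of its polynomially many possible points there are Farey intervals of polynomial depth as required by Lemma \ref{window}. So we can compute $\omega_e^0$ and $\omega_e^1$ in polynomial time.

\emph{The count.} Given integers $1\le k_e<n^5$, let $X$ be the cycle containing $k_e$ blocks with parameter $\tau_e$, for each edge $e$. It has $m\le n^7$ blocks. The function $\mu$ is supported in $\frac1{DQ}\Z\cap[-Cm,Cm]$. Let $W$ be its mass on $u/Q+\frac1D\Z$.

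Expand the convolution according to the set $S$ of blocks that choose $4\tau_e+\A$. Such a term contributes to $W$ exactly when
\[4\sum_i(\deg_S(i)-1)\,c_i/p_i\in\tfrac1D\Z,\]
where $\deg_S(i)$ counts the blocks of $S$ whose edge contains $i$. Since $p_i\nmid4Dc_i$ and $m<p_i$, this says that $\deg_S(i)=1$ for every $i$. Hence
\begin{equation}\label{count}
W=\prod_e(\omega_e^0)^{k_e}\sum_{\mathcal M}\ \prod_{e\in\mathcal M}\frac{k_e\,\omega_e^1}{\omega_e^0},
\end{equation}
where $\mathcal M$ runs over the perfect matchings of $G$.

\emph{Computing $W$.} We must find $\mu(t)$ for the polynomially many points $t=u/Q+j/D$ in $[-Cm,Cm]$. Take $\delta=1/(DQ)$. The point $t$ lies within $(n+1)/Q$ of $\theta=\varphi+j/D$. Apart from the integer part, the partial quotients of $\theta$ are bounded in terms of $D$. So two consecutive convergents of $\theta$, with comparable denominators and depth $O(|j|+\log Q)$, bound an interval of length $O(n/Q)$ containing $(t-\delta,t+\delta)$.

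A Farey subdivision of order $O(n)$ cuts this interval into Farey intervals of length at most $\delta/3$. One of them lies in each half of the window, and their endpoints have polynomial depth. By Lemmas \ref{window} and \ref{geometry}, we obtain $\mu(t)$, and hence $W$, in polynomial time.

\emph{Removing the weights.} Only $O(n^2\log n)$ primes divide one of the weights. So there are $n^2$ primes below $n^5$ that divide none of them. For each such prime $\pi$, choose $k_e\equiv\omega_e^0/\omega_e^1\pmod\pi$ with $1\le k_e<\pi$. Then \eqref{count} determines the number of perfect matchings modulo $\pi$. The product of these primes exceeds $n!$, so the Chinese remainder theorem determines the number itself.

By Lemma \ref{geometry}, every oracle call was made on a closed hyperbolic $\Z/2$-homology sphere with a triangulation of bounded treewidth. \qed

\end{document}
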